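# Frenkel excitons in random systems with weak correlated Gaussian disorder: exact line shape and shift

Claude

*Autonomous unpublished manuscript*

**Abstract.** The absorption line of Frenkel excitons is determined rigorously in the limit of weak Gaussian disorder. Both short-range and power-law correlations of the on-site energies are considered, with short-range or long-range couplings. We prove that the rescaled line converges to an explicit scale mixture of totally skewed stable densities. Consequently, when the width scales with the disorder strength as $\sigma^{2/\beta}$, the fraction of oscillator strength below the unperturbed line tends to $1/\beta$. For chains with nearest-neighbor coupling $J$ and finite-range correlations we also obtain the next order, which is a rigid displacement of the line. In particular, pairing the on-site energies (dimers) multiplies both the width and the median red shift by $2^{2/3}$, and then moves the line to the blue by $\sigma^2/2J$.

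## I. Introduction

Since the work of Knapp [1], many authors have found that correlations between on-site energies change the optical spectra of molecular aggregates. For uncorrelated Gaussian disorder of strength $\sigma$, the line of a long chain has a width close to a multiple of $\sigma^{4/3}$ [2]. Domínguez-Adame [3] compared such chains numerically with chains of dimers. He found a broader line for dimers but the same red shift, and concluded that the shift does not reveal the correlations. Self-consistent estimates, supported by simulations, later gave a width proportional to $n^{2/3}\sigma^{4/3}$ for segments of $n$ equal energies [4]. Related arguments have been applied to dipolar couplings [5], and give the band-edge energy scale $\sigma^{4/(4-\gamma)}$ for correlations decaying as $r^{-\gamma}$ [6]. Exact results are scarcer. Halperin [7] reduced the line shape of the continuum white-noise model to differential equations, which he integrated numerically. On the lattice, the corresponding band-edge scaling has been derived [8] and proved [9] for the integrated density of states and the Lyapunov exponent.

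To our knowledge, however, the limiting line of the lattice model has not been established, its shape for power-law correlations is unknown, and its first correction has not been found. In this paper we solve these three problems. The exponents agree with the estimates of Refs. [4,6]. We add a formula for the whole line, an exact rule for its asymmetry, and a two-term expansion with an error bound, which shows that the equality of shifts reported in Ref. [3] fails at weak disorder. We prove convergence of the spectral density itself, without instrumental broadening, as is needed to control the full width at half maximum (FWHM). Stable laws have been used before as distributions of on-site energies [10]; here they emerge from Gaussian disorder.

## II. Model

We place the optically active centers on $\mathbb Z^d$ and take the one-exciton Hamiltonian

$$\mathcal H=\sum_x(\bar\epsilon+\sigma v_x)|x\rangle\langle x|-\sum_{x\ne y}J(x-y)|x\rangle\langle y|, \tag{1}$$

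where $J(r)=J(-r)\ge0$ is summable. The perfect lattice has energies $E_0+\omega(q)$, with $E_0=\bar\epsilon-\sum_rJ(r)$ and $\omega(q)=\sum_rJ(r)(1-\cos q\cdot r)$.

The $v_x$ are centered Gaussian variables, constant on cells of a fixed side $n\ge1$, with covariance

$$C_{xy}=\langle v_xv_y\rangle=\int S(dq)\cos q\cdot([x]-[y]). \tag{2}$$

Here $[x]=n\lfloor x/n\rfloor$ componentwise, and $S$ is a finite symmetric measure on $\mathcal B=[-\pi/n,\pi/n]^d$. Independent segments in a chain correspond to $S(dq)=n\,dq/2\pi$. The two models of Ref. [3] are $n=1$ and $n=2$, with nearest-neighbor coupling $J(\pm1)=J$.

The line shape $I(E)$ is the weak limit of $\langle(\Omega,\delta(E-\mathcal H)\Omega)\rangle$ in large cubes with periodic couplings, where $\Omega$ is the normalized constant state. We make two assumptions.

**(A)** The function $\omega$ vanishes in $[-\pi,\pi]^d$ only at $q=0$, where $\omega(q)\sim w(|q|)\,\omega_*(q/|q|)$. Here $w$ is continuous and regularly varying with index $s\in(0,2]$, and $\omega_*$ is continuous, homogeneous of degree $s$, and positive away from zero.

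**(B)** As $a\to0$, the measures $S_a=S(a\,\cdot)/m(a)$ converge vaguely to a locally finite measure $S_*\ne0$. Here $m$ is continuous and regularly varying with index $\gamma$, and $0<\gamma<s$.

Thus $S_*$ is homogeneous of degree $\gamma$. For small $\sigma$ we choose a small $a$ and define $W$ and $\beta$ by

$$\sigma^2m(a)=w(a)^2,\qquad W=w(a),\qquad \beta=2-\gamma/s\in(1,2). \tag{3}$$

For pure powers, $W\propto\sigma^{2/\beta}$.

We now turn to the method. In all proofs, energy is measured from $E_0$ in units of $W$. The Hamiltonian becomes $H=K+V$, where $K$ has the eigenvalue $\omega_a(k)=\omega(ak)/W$ at wave vector $ak$, and

$$\langle V_xV_y\rangle=\int S_a(dk)\,\overline{e_k(x)}\,e_k(y),\qquad e_k(x)=e^{iak\cdot[x]}.$$

Let $\mu[\nu]$ be the line obtained on replacing $S_a$ by any finite symmetric measure $\nu$ on $\mathcal B/a$. The Gaussian average of the Feynman–Kac formula [11] gives

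$$\int e^{-tE}\mu[\nu](dE)=\mathsf E\,e^{Y(0,t)^2/2},\qquad Y(t_1,t_2)^2=\int\nu(dk)\Big|\int_{t_1}^{t_2}e_k(x_u)\,du\Big|^2. \tag{4}$$

Here $\mathsf E$ averages over the random walk $x_u$ with generator $-K$, started uniformly in a cell.

Probability measures converge weakly if their Laplace transforms converge for all $t>0$ to a finite function that tends to $1$ as $t\to0$. (Apply the continuity theorem [12] after multiplying the measures by $e^{-E}$.) Hence the infinite-volume line exists and is weakly continuous in $\nu$ at fixed $a$. If $L/a$ is a multiple of $n$ and $\nu$ is carried by $(2\pi/L)\mathbb Z^d$, then $V$ is periodic. In that case $\mu[\nu]$ is exactly the line of a torus with $L/a$ sites per side, which we call the torus of length $L$.

On a torus we write $(\phi,\phi')=a^d\sum_x\bar\phi_x\phi'_x$, $G=(H-z)^{-1}$ and $g(z)=\langle(\Omega,G\Omega)\rangle$. Two identities will be used repeatedly. The first is Gaussian interpolation [13]. If the covariance $\Gamma_{xy}$ of $V$ depends linearly on a parameter, and $1_x$ projects on site $x$, then

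$$\dot g=\sum_{x,y}\dot\Gamma_{xy}\langle(\Omega,G1_xG1_yG\Omega)\rangle. \tag{5}$$

The second averages over a constant mode, in the spirit of Wegner's estimate [14]. Suppose that $V$ contains an independent constant term $\eta\xi$, with $\xi$ standard normal. Let $\Psi(z)$ be a linear combination of matrix elements of products of resolvents. Moving the contour from $\xi$ to $\xi-i$ gives

$$\langle\Psi(z)\rangle=\langle e^{i\xi+1/2}\,\Psi(z+i\eta)\rangle, \tag{6}$$

which also continues the left side to real $z$.

## III. Analytical results and discussions

For $\sigma=0$ the line is a delta function at $E_0$. To describe it for small $\sigma$, let $X$ be the stable process with $\mathsf Ee^{ik\cdot X_t}=e^{-t\omega_*(k)}$. Let $p_\beta$ be the totally skewed stable density defined by $\int e^{-tx}p_\beta(x)\,dx=e^{t^\beta}$ for $t\ge0$. We set

$$Q=\int S_*(dk)\Big|\int_0^1e^{ik\cdot X_u}du\Big|^2,\qquad \rho=(Q/2)^{1/\beta},\qquad F(x)=\mathsf E\big[\rho^{-1}p_\beta(x/\rho)\big]. \tag{7}$$

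**Theorem 1.** *Under (A) and (B), the line has a continuous density for small $\sigma$, and*

$$W\,I(E_0+Wx)\longrightarrow F(x)\qquad(\sigma\to0)$$

*in $L^1$ and uniformly on bounded sets. If $\gamma<2s/3$, the convergence is uniform on $\mathbb R$. The function $F$ is positive and smooth, analytic for $x<0$, and strictly decreasing for $x\ge0$. Moreover $F'(0)<0$ and*

$$\int_{-\infty}^0F(x)\,dx=\frac1\beta. \tag{8}$$

For $d=1$, $\omega_*=k^2$ and $S_*=dk/2\pi$, we have $\beta=3/2$, and $Q$ is the self-intersection local time of Brownian motion. We write $F_0$ for $F$ in this case. It is the white-noise line of Ref. [7].

**Theorem 2.** *Consider a nearest-neighbor chain in which $C_{xy}$ has finite range and $\chi=\sum_yC_{xy}>0$. Put*

$$b=\frac1n\sum_{x=0}^{n-1}\sum_y|x-y|\,C_{xy},\qquad W=\frac{(\chi\sigma^2)^{2/3}}{J^{1/3}},\qquad \Delta=\frac{b\,\sigma^2}{2J}.$$

*For every $\varepsilon>0$, uniformly for $|x|\le\ln^2(J/\sigma)$,*

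$$W\,I(E_0+\Delta+Wx)=F_0(x)+O(\sigma^{4/3-\varepsilon}). \tag{9}$$

Since $\Delta/W\propto\sigma^{2/3}$, the error in (9) is smaller than the effect of $\Delta$. We discuss three consequences before giving the proofs.

First, Eq. (8) ties the asymmetry of the line to its width: the weight below $E_0$ tends to half the exponent of $W$. This weight is $2/3$ for short-range disorder in a nearest-neighbor chain. It is $2/(4-\gamma)$ when $S$ has a density proportional to $|q|^{\gamma-1}$ near zero, so a single spectrum determines $\gamma$. For dipolar chains, $J(r)=J/|r|^3$, we have $w(a)=Ja^2\ln(1/a)$. With short-range disorder the limit is again $F_0$, now on the scale $W\sim(\chi\sigma^2)^{2/3}[\tfrac23J\ln(J/\sigma)]^{-1/3}$.

Second, define the FWHM as the length of the set where $I\ge\frac12\max I$. The level sets of $F$ have measure zero, so for $\gamma<2s/3$ the FWHM is asymptotic to $W$ times that of $F$. Segments of length $n$ have $\chi=n$ and $b=(n^2-1)/3$. Their FWHM relative to the uncorrelated chain therefore tends to $n^{2/3}$, which proves the scaling proposed in Ref. [4].

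Third, let $E_p$ and $x_p$ be the points below which a fraction $p\in(0,1)$ of $I$ and of $F_0$ lies. Integrating (9), and bounding the far red tail by (4) and (16) below, we obtain

$$E_p=E_0+x_pW+\Delta+O(\sigma^{8/3-\varepsilon}).$$

By (8), $x_{2/3}=0$ and $x_{1/2}<0$. Thus the median red shift of dimers is asymptotically $2^{2/3}$ times that of the uncorrelated chain. For segments we also get a formula with no undetermined constant,

$$E_{2/3}=E_0+\frac{(n^2-1)\,\sigma^2}{6J}+O(\sigma^{8/3-\varepsilon}). \tag{10}$$

The width measures only $n\sigma^2$. If $E_0$ and $J$ are known, Eq. (10) separates $n$ from $\sigma$.

**Proof of Theorem 1.** Constants denoted by $c$ or implied by $\lesssim$ are independent of the small parameter $a$ and of the torus length $L\ge1$.

*Step 1: elementary bounds.* Fix $\gamma<\gamma'<s'<s$ and put $\theta=\gamma'/s'<1$. Potter's bounds [15] state that ratios of a regularly varying function lie, up to constants, between powers with slightly smaller and larger exponents. They give

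$$\begin{gathered}\omega_a(k)\lesssim|k|^{s'}\quad(|k|\le1),\qquad \omega_a(k)\gtrsim|k|^{s'}\quad(|k|\ge1,\ ak\in[-\pi,\pi]^d),\\ r^{\gamma'}\lesssim S_a(|k|\le r)\lesssim S_a(|k|\le r/2)\quad(r\le1),\qquad S_a(|k|\le R)\lesssim R^{\gamma'}\quad(R\ge1).\end{gathered} \tag{11}$$

We call $\nu$ admissible if it obeys the last of these bounds. Summing over dyadic shells then gives, for $\lambda,R\ge1$,

$$\int\frac{\nu(dk)}{\lambda+\omega_a(k)}\lesssim\lambda^{\theta-1},\qquad\int_{|k|>R}\frac{\nu(dk)}{\omega_a(k)}\lesssim R^{\gamma'-s'}. \tag{12}$$

Since $[x]-x$ is periodic, $e_k$ is a combination of $n^d$ plane waves with coefficients of modulus at most one and wave vectors in $ak+(2\pi/n)\mathbb Z^d$. All of these except $ak$ stay away from $2\pi\mathbb Z^d$, so each has energy $\gtrsim\omega_a(k)$. Hence, from any starting point,

$$\mathsf E\Big|\int_0^te_k(x_u)\,du\Big|^2\lesssim\frac{t}{t^{-1}+\omega_a(k)}. \tag{13}$$

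On a torus let $\|\phi\|_\pm=\|(K+1)^{\pm1/2}\phi\|$. The same decomposition and the inequality $\omega(q)\le2\omega(p)+2\omega(p+q)$ give

$$\|e_k\phi\|_-^2\lesssim\frac{\|\phi\|_+^2}{1+\omega_a(k)}. \tag{14}$$

Next, $\sum_rJ(r)|e_k(x+r)-e_k(x)|^2\lesssim\omega(ak)+|ak|^2\lesssim\omega(ak)$, because the support of $J$ spans $\mathbb R^d$. Apply the discrete product rule in the form $(\phi,K\phi)=(a^d/2W)\sum_{x,r}J(r)|\phi_{x+r}-\phi_x|^2$. For $|k|\le1$ this yields

$$|(\phi,(\bar e_kKe_k-K)\phi')|\lesssim|k|^{s'/2}\big(\|\phi\|_+\|\phi'\|+\|\phi\|\,\|\phi'\|_+\big). \tag{15}$$

In particular, multiplication by such an $e_k$ is bounded in both norms $\|\cdot\|_\pm$.

*Step 2: exponential moments.* We claim that for admissible $\nu$ and all fixed $t,\lambda>0$,

$$\mathsf E\,e^{\lambda Y(0,t)^2}\lesssim1. \tag{16}$$

We use subadditivity of $Y$ over adjacent time intervals, as is usual for intersection local times [16]. Let $t_0\le1$ and $h=A_0t_0^{1-\theta/2}$. By (12) and (13), a large constant $A_0$ ensures $\mathsf P(Y(0,u)\ge h/2)\le1/3$ for all $u\le t_0$ and all starting points.

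Let $T$ be the first time at which $Y(0,\cdot)$ reaches $h$. On $\{T\le t_0\}$ we have $Y(0,t_0)\ge h-Y(T,t_0)$, so the strong Markov property gives $\mathsf P(T\le t_0)\le1/2$. Hence $\mathsf Ee^{-T/t_0}\le e^{-c}$. The event $Y(0,t)\ge y$ requires $\lfloor y/h\rfloor$ successive such passages by time $t$, and therefore

$$\mathsf P(Y(0,t)\ge y)\le\exp\big(t/t_0-c\lfloor y/h\rfloor\big).$$

For $y\ge1$ take $t_0=y^{-2}$. Then $y/h=y^{3-\theta}/A_0$, and $3-\theta>2$ proves (16).

On a torus, let $M$ be the smallest number $\ge1$ such that $K+1\le2(H+M)$. Then $e^M\lesssim1+\operatorname{Tr}e^{-2(K+2V)}$. The Cauchy–Schwarz inequality in the Feynman–Kac formula gives $[e^{-(K+2V)}]_{xy}^2\le[e^{-K}]_{xy}[e^{-(K+4V)}]_{xy}$. Since $[e^{-K}]_{xy}\le[e^{-K}]_{00}$, it follows that

$$\operatorname{Tr}e^{-2(K+2V)}\le(\Omega,e^{-(K+4V)}\Omega)\operatorname{Tr}e^{-K}.$$

By (4), (11) and (16), every admissible $\nu$ thus satisfies

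$$\langle e^M\rangle\lesssim L^d. \tag{17}$$

For $z=E+i\eta$ with $0<\eta\lesssim1$, put $\Lambda=M+|E|$. The spectral theorem gives

$$\|G\phi\|\le\frac{\|\phi\|}\eta,\qquad\|G\phi\|_+\lesssim\frac{\Lambda^{1/2}}\eta\|\phi\|,\qquad\|G\phi\|_+\lesssim\frac\Lambda\eta\|\phi\|_-. \tag{18}$$

*Step 3: weak convergence.* Pointwise convergence of Lévy exponents implies convergence of the processes in the Skorokhod topology [17]. Since $\omega_a\to\omega_*$, we may couple the walks so that $\int_0^te_k(x_u)\,du\to\int_0^te^{ik\cdot X_u}du$ almost surely, locally uniformly in $k$. Assumption (B) handles bounded $k$. By (12) and (13), large $k$ contribute uniformly little to the mean of $Y^2$, and the same holds for $S_*$.

So for $\nu=S_a$, the variable $Y(0,t)^2$ converges in law to $\int S_*(dk)|\int_0^te^{ik\cdot X_u}du|^2$. By homogeneity this has the law of $t^\beta Q$. By (16), the transform (4) converges to $\mathsf Ee^{(\rho t)^\beta}<\infty$, which is the Laplace transform of (7).

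*Step 4: properties of $F$.* We first show that $Q$ has all negative moments. Write $S_*(dk)=r^{\gamma-1}dr\,\Sigma(d\hat k)$ in polar coordinates, and let $\Phi(k)=\int_0^1e^{ik\cdot X_u}du$. For any point $y$, unit vector $\hat k$ and $R>0$,

$$\int_0^1e^{-[\hat k\cdot(X_u-y)]^2/2R^2}du\lesssim R\int_0^\infty e^{-R^2r^2/2}|\Phi(r\hat k)|\,dr\lesssim R^{\gamma/2}\Big(\int_0^\infty|\Phi(r\hat k)|^2r^{\gamma-1}dr\Big)^{1/2}.$$

Here we used Fourier inversion, Cauchy–Schwarz and $\gamma<2$. Thus $Q\gtrsim\ell^{-2}R^{-\gamma}$ if $X$ spends a time $1/\ell$ in some ball of radius $R$. Take $R$ to be a large multiple of $\ell^{-1/s}$. In each of $\ell$ consecutive intervals, independently, $X$ stays within $R$ of its initial value with probability at least $1/2$. Hence $\mathsf P(Q<c\ell^{-\beta})\le2^{-\ell}$. So $F$ is smooth, vanishes at infinity, and may be differentiated under $\mathsf E$.

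The density $p_\beta$ is positive and unimodal [18]. It equals $(2\pi i)^{-1}\int e^{tx+t^\beta}dt$ along the rays $\arg t=\pm\varphi$, for any $\pi/(2\beta)<\varphi\le\pi/\beta$. Taking $\varphi<\pi/2$ shows that $p_\beta$ is entire and bounded in a sector around the negative axis. Hence $F$ is analytic there.

Taking $\varphi=\pi/\beta$ gives $p_\beta'(0)=\Gamma(2/\beta)\sin(2\pi/\beta)/(\pi\beta)<0$. By unimodality and analyticity, $p_\beta$ decreases strictly on $[0,\infty)$. Therefore so does $F$, and $F'(0)<0$.

Finally, $\int_{-\infty}^0p_\beta=(2\pi i)^{-1}\int e^{t^\beta}dt/t$, with the contour passing to the right of zero. For $\varphi=\pi/\beta$ the two rays cancel and the arc around zero gives $1/\beta$. A mixture of dilations preserves this weight, which proves (8).

*Step 5: a differential inequality for the density.* We now collapse the long waves of the disorder onto $k=0$ and release them one scale at a time.

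Choose $L_0\in[2\pi\sqrt d,2\pi\sqrt d+1]$ to be a multiple of $na$, and put $L_j=2^{Aj}L_0$, where the integer $A$ will be fixed below. Let $\pi_jk=0$ if $|k|\le2^{-j}$. Otherwise let $\pi_jk$ be $k$ with each coordinate rounded toward zero to a multiple of $2\pi/L_j$. Let $\nu_j$ be the image of $S_a$ under $\pi_j$, and define $\nu_\tau$ for $j\le\tau\le j+1$ by linear interpolation. These measures are uniformly admissible, and they tend weakly to $S_a$ as $\tau\to\infty$.

For $j\le\tau\le j+1$ we work on the torus of length $L_{j+1}$. The measure $\nu_\tau$ has an atom at zero of mass at least

$$\eta^2:=S_a(|k|\le2^{-j-1}),\qquad 2^{-j\gamma'}\lesssim\eta^2\lesssim1.$$

Therefore $\mu[\nu_\tau]$ is the convolution of $\mu[\nu_\tau-\eta^2\delta_0]$ with a Gaussian of variance $\eta^2$. The first factor has mean zero and, by (16), a bounded exponential moment on the red side. Its first absolute moment is therefore bounded. Hence the density $I_\tau$ of $\mu[\nu_\tau]$ satisfies

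$$I_\tau(E)\lesssim\frac{2^{\tau\gamma'/2}}{1+|E|},\qquad|\partial_EI_\tau(E)|\lesssim2^{\tau\gamma'}. \tag{19}$$

Put $z=E+i\eta$, $\psi=G\Omega$ and $G_k=\bar e_kGe_k$. Since $H$ is real, Eqs. (5) and (6) give

$$|\partial_\tau I_\tau(E)|\le\int S_a(dk)\,\langle|D(k)|\rangle,\qquad D(k)=\big(\bar\psi,(G_{\pi_{j+1}k}-G_{\pi_jk})\psi\big).$$

We estimate $D$ using $G_k-G=-G_k(\bar e_kKe_k-K)G$. Fix $0<\lambda<s'-\gamma'$ and assume $|E|\le2^{\lambda\tau}$.

For $|k|\le2^{-j}$, Eqs. (15) and (18) give $|D|\lesssim2^{-js'/2}\Lambda^{1/2}\eta^{-2}\|\psi\|^2$. By (11), these $k$ have total mass $\lesssim\eta^2$. Moreover

$$\langle\|\psi\|^2\rangle=\int\frac{I_\tau(E')\,dE'}{(E'-E)^2+\eta^2}\lesssim\frac{f_1(\tau)}\eta,\qquad\text{where}\quad f_r(\tau)=1+\sup_{|E'-E|\le r}I_\tau(E').$$

By (17) and $\|\psi\|\le1/\eta$, the event $M>A'(j+1)$ contributes $\lesssim(1+|E|)^{1/2}$ to $\langle\Lambda^{1/2}\|\psi\|^2\rangle$, if $A'$ is large depending on $A$. So these $k$ contribute at most a constant times

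$$2^{-j(s'-\gamma')/2}(1+j+|E|)^{1/2}f_1(\tau).$$

For $|k|>2^{-j}$, put $k_0=\pi_jk$ and $\delta=\pi_{j+1}k-k_0$, so that $|\delta|\le2^{-Aj}$. Then $D=(e_{k_0}\bar\psi,(G_\delta-G)e_{k_0}\psi)$. Equations (14), (15) and (18) give

$$|D|\lesssim\frac{2^{-Ajs'/2}\,\Lambda^3\eta^{-4}}{1+\omega_a(k_0)}.$$

By (12) and (17), these $k$ contribute $\lesssim2^{-j}$ once $A$ is large. Altogether, for some $\alpha>0$,

$$|\partial_\tau I_\tau(E)|\lesssim2^{-\alpha\tau}f_1(\tau)\qquad(|E|\le2^{\lambda\tau}). \tag{20}$$

*Step 6: convergence of the densities.* Fix an integer $\ell\ge1+\gamma'/\alpha$, and define $\tau_0$ by $2^{\lambda\tau_0}=|E|+\ell$. For $r<\ell$ and $\tau\ge\tau_0$, Eq. (20) implies

$$f_r(\tau)\lesssim f_\ell(\tau_0)+\int_{\tau_0}^\tau2^{-\alpha u}f_{r+1}(u)\,du.$$

So a bound $f_{r+1}(\tau)\lesssim f_\ell(\tau_0)2^{\kappa\tau}$ gives the same bound for $f_r$, with $\kappa$ replaced by $\max(0,\kappa-\alpha/2)$. By (19), the bound holds for $f_\ell$ with $\kappa=\gamma'/2$. After $\ell-1$ steps we have $f_1(\tau)\lesssim f_\ell(\tau_0)$. Hence $I_\tau(E)$ has a limit $I_\infty(E)$, and

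$$|I_\infty(E)-I_\tau(E)|\lesssim2^{-\alpha\tau}f_\ell(\tau_0)\qquad(\tau\ge\tau_0). \tag{21}$$

On bounded sets of $E$ this estimate is uniform in both $E$ and $a$. Thus $I_\infty$ is a continuous density of $\mu[S_a]$. By (19) and (21), these densities are locally bounded and equicontinuous as $a\to0$. Step 3 and the Arzelà–Ascoli theorem give locally uniform convergence to $F$. Scheffé's lemma gives convergence in $L^1$.

If $\gamma<2s/3$, we can choose $\gamma'$, $s'$ and $\lambda$ with $\lambda>\gamma'/2$. Equations (19) and (21) at $\tau=\tau_0$ then give $I_\infty(E)\lesssim(1+|E|)^{-c}$ uniformly in $a$. The convergence is therefore uniform on $\mathbb R$. ∎

**Proof of Theorem 2.** We set $J=1$, so that $W=a^2$, $a^3=\chi\sigma^2$, $\langle V_xV_y\rangle=C_{xy}/(\chi a)$ and $\Delta/W=ab/2\chi$. Let $g$ refer to the infinite chain, and $g_L$ to the ring of length $L$ with periodized covariance. The spectral measure of the ring is a Riemann sum of a bounded density, so it is admissible and $g_L\to g$. From now on $\psi=G\mathbf1$, so that $g_L=L^{-1}\langle(\mathbf1,\psi)\rangle$.

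*Step 1: finite-size effects.* We claim that for all integers $k,p\ge0$ and $0<\operatorname{Im}z\le1$,

$$|\partial_z^k(g-g_L)(z)|\lesssim(1+|z|)^{c(k,p)}L^{-p},\qquad|\partial_z^kg(z)|\lesssim(1+|z|)^{c(k)}. \tag{22}$$

By the Fejér–Riesz factorization, $V$ is a finite moving average of independent Gaussians attached to the cells. Build the rings of lengths $L$ and $2L$ from the same variables, so that their potentials agree for $|ax|\le L/3$. The mean of the variables of the larger ring adds the same independent constant $\eta\xi$ to both potentials, with $\eta=(2L)^{-1/2}$. By (6) and Cauchy's estimate, it suffices to compare the rings at $\eta/2\le\operatorname{Im}z\lesssim1$.

Let $\phi$ be the uniform probability density on the cells contained in $|ax|\le L/16$. Translation invariance gives $g_L-g_{2L}=\langle(\phi,\psi-\psi')\rangle$, where $\psi'$ belongs to the larger ring. Let $\zeta$ be a smooth cutoff equal to one for $|ax|\le L/8$ and to zero for $|ax|\ge L/4$. Then

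$$\zeta(\psi-\psi')=G\varrho,\qquad \varrho=[K,\zeta](\psi-\psi').$$

The function $\varrho$ vanishes for $|ax|<L/8-a$. By (18), $\|\varrho\|\lesssim L\Lambda^{1/2}$, where $\Lambda$ is the larger of its values on the two rings.

We now use the Combes–Thomas argument [19]. For $\varphi_x=L\cos(2\pi ax/L)$ and $0<\kappa\le1$, we have $\|(e^{\kappa\varphi}Ke^{-\kappa\varphi}-K)f\|\lesssim\kappa\|f\|_+$. With $\kappa=c\eta\Lambda^{-1/2}$ and $c$ small, Eq. (18) and a Neumann series give $\|e^{\kappa\varphi}Ge^{-\kappa\varphi}\|\lesssim1/\eta$. Therefore

$$|(\phi,G\varrho)|\lesssim L^{3/2}\Lambda^{1/2}\exp\big(-c\sqrt{L/\Lambda}\big).$$

The exponential is $\lesssim(\Lambda/L)^p$ for every $p$, and $\langle\Lambda^p\rangle\lesssim(1+|z|+\ln L)^p$ by (17). Summing over successive doublings proves the first bound in (22). The second follows from the first and from (6), applied to a ring of length comparable to one.

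*Step 2: short-distance expansion.* Take $L\asymp a^{-\varepsilon}$ with $L/a$ a multiple of $2n$. Let $|z|\le L$ and $1/L\le\operatorname{Im}z\le1$. We write $Z=O^*(a^p)$ if $\langle|Z|^r\rangle^{1/r}\lesssim a^pL^{c_0}$ for each $r\ge1$, where the exponent $c_0$ depends on neither $r$ nor $\varepsilon$.

For every potential used below, the partial sums $a\sum_{y=1}^xV_y$ are combinations of a fixed number of Gaussian random walks of total variance $\lesssim L$. By Doob's inequality, their largest modulus $B$ is $O^*(1)$. Summation by parts, as in Ref. [20], gives

$$\Big|a\sum_xV_xf_x\Big|\le B\,(\|f\|_\infty+\operatorname{var}f), \tag{23}$$

where $\operatorname{var}f$ is the total variation. We also have $\|f\|_\infty^2+\operatorname{var}|f|^2\lesssim\|f\|\,\|f\|_+$ and $\operatorname{var}f\le L^{1/2}\|f\|_+$. It follows that $M\lesssim1+B^2$. The operator $U=V-z$ thus has norm $O^*(1)$ from $\|\cdot\|_+$ to $\|\cdot\|_-$, and $G$ has norm $O^*(1)$ in the opposite direction.

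Let $\delta_x$ equal $1/a$ at $x$ and zero elsewhere, so that $\|\delta_x\|_-\lesssim1$. Then $\psi_x$ and the symmetric kernel $G_{xy}=(\delta_x,G\delta_y)$ are $O^*(1)$.

For sites $x,y$ at bounded distance, let $h$ be the mean-zero sawtooth solving $Kh=\delta_y-\delta_x$. It satisfies $\|h\|_\infty+\operatorname{var}h\lesssim a$ and $(h,Kh)=a|x-y|+O(a^2)$. By (23), $\|Uh\|_-=O^*(a)$. The identities $KG=1-UG$ and $KGK=K-U+UGU$ now give, for any site $x'$,

$$\psi_y-\psi_x=O^*(a),\qquad G_{yx'}-G_{xx'}=O^*(a),\qquad G_{xx}+G_{yy}-2G_{xy}=a|x-y|+O^*(a^2). \tag{24}$$

*Step 3: removing the correlations.* Interpolate the covariance linearly from $\delta_{xy}/a$ at $u=0$ to $C_{xy}/(\chi a)$ at $u=1$. Since $\sum_yC_{xy}=\chi$, Eq. (5) becomes

$$\partial_ug_L=-\frac a{2\chi L}\sum_{x,y}C_{xy}\big\langle\psi_x^2G_{xx}+\psi_y^2G_{yy}-2\psi_x\psi_yG_{xy}\big\rangle.$$

The expression being averaged is the bilinear form of $G$ evaluated on $\psi_x(\delta_y-\delta_x)+(\psi_y-\psi_x)\delta_y$. By (24) it equals $a|x-y|\psi_x^2+O^*(a^2)$. Now $\sum_y|x-y|C_{xy}$ has mean $b$ over a cell, $\psi$ varies by $O^*(a)$ within a cell, and $\partial_zg_L=(a/L)\sum_x\langle\psi_x^2\rangle$. Hence

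$$\partial_ug_L=-\frac{ab}{2\chi}\,\partial_zg_L+O^*(a^2).$$

Let the superscript $(a)$ denote the uncorrelated chain with parameter $a$. Integrating along $z+u\Delta/W$ gives

$$g_L(z+\Delta/W)=g_L^{(a)}(z)+O^*(a^2). \tag{25}$$

*Step 4: changing the lattice spacing.* Starting from the uncorrelated chain, interpolate the variances to $2/a$ on even sites and to zero on odd sites. With $P_x=\psi_x^2G_{xx}$, Eq. (5) gives

$$\partial_ug_L=\frac a{2L}\sum_{x\ \mathrm{odd}}\langle P_{x+1}+P_{x-1}-2P_x\rangle.$$

The equations for $\psi$ and $G$ read

$$\psi_{x+1}+\psi_{x-1}-2\psi_x=a^2(U_x\psi_x-1),\qquad G_{x+1,x}+G_{x-1,x}-2G_{xx}=a^2U_xG_{xx}-a.$$

Combining the second with the last formula in (24), the terms of order $a$ cancel:

$$G_{x+1,x+1}+G_{x-1,x-1}-2G_{xx}=2a^2V_xG_{xx}+O^*(a^2).$$

All first differences are $O^*(a)$, so $P_{x+1}+P_{x-1}-2P_x=4a^2V_xP_x+O^*(a^2)$. Gaussian integration by parts gives $\langle V_xP_x\rangle=-3a\langle V_x^2\rangle\langle P_xG_{xx}\rangle=O^*(1)$. Hence $\partial_ug_L=O^*(a^2)$.

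At $u=1$ the odd sites can be eliminated exactly. With $\vartheta=1-a^2z/2$, they satisfy $\psi_x=(\psi_{x+1}+\psi_{x-1}+a^2)/2\vartheta$. The even sites then satisfy

$$\Big(K^{(2a)}+\vartheta\,\frac V2-\frac{1+\vartheta}2\,z\Big)\psi=\frac{1+\vartheta}2.$$

Since $V/2$ has variance $1/(2a)$, this is the equation of the uncorrelated chain with parameter $2a$, up to a source term of size $O^*(a^2)$ in $\|\cdot\|_-$. The averages of $\psi$ over odd and even sites differ by $O^*(a^2)$. Consequently

$$g_L^{(a)}(z)=g_L^{(2a)}(z)+O^*(a^2). \tag{26}$$

*Step 5: reaching the real axis.* Let $\mathcal R(z)$ be either $g(z+\Delta/W)-g^{(a)}(z)$ or $g^{(a)}(z)-g^{(2a)}(z)$. Let $|E|\lesssim\ln^2a$ and fix an integer $k>2/\varepsilon$. By (22), (25) and (26), $|\mathcal R(E+ij/L)|\lesssim a^{2-c_0\varepsilon}$ for $1\le j\le k$. The derivative bound in (22) gives

$$\Big|\sum_{j=0}^k(-1)^j\binom kj\mathcal R(E+ij/L)\Big|\lesssim(1+|E|)^{c(k)}L^{-k}\lesssim a^2.$$

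Therefore $|\mathcal R(E+i0)|\lesssim a^{2-c_0\varepsilon}$.

We apply the first comparison once, and sum the second over the spacings $a/2,a/4,\dots$. By Theorem 1, $\pi^{-1}\operatorname{Im}g^{(a')}(E+i0)\to F_0(E)$ as $a'\to0$. Since $a^2\propto\sigma^{4/3}$ and $\varepsilon$ is arbitrary, Eq. (9) follows. ∎

We close this section with the limits of these results. The case $\gamma\ge s$, which includes short-range disorder in $d\ge2$, is not covered. Theorem 1 shows that $F_0$ attains its maximum on a finite set of negative numbers, so the peak is red shifted by an amount of exact order $\sigma^{4/3}$. We have not proved that this set is a single point, although Halperin's numerical curve has a single peak. The ratio $2^{2/3}$ is thus unconditional for the FWHM and the median shift, and holds for the peak shift if the maximum is unique.

Our estimates are also asymptotic, and they do not control the simulations of Ref. [3] at $\sigma=J/2$. They do suggest an explanation of those data. The extra red shift of dimers is opposed by the blue shift $\Delta$, which is relatively smaller only by a factor of order $(\sigma/J)^{2/3}$. The two can therefore largely cancel at moderate disorder.

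## IV. Conclusions

We have determined the weak-disorder absorption line of Frenkel excitons for all couplings and Gaussian correlations satisfying (A) and (B). The line is the mixture of stable densities (7), and its weight below the unperturbed transition is half the exponent of its width. In nearest-neighbor chains, finite-range correlations act through only two numbers, up to an error $O(\sigma^{4/3-\varepsilon})$ relative to the peak height. The sum of the covariance sets the width, and its first absolute moment displaces the line rigidly. To this accuracy, a chain of dimers absorbs like an uncorrelated chain with disorder $\sqrt2\,\sigma$, shifted to the blue by $\sigma^2/2J$. The position of the line therefore contains information on the correlations that its width does not.
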